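\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Shrinking targets for weakly conformal IFS via potentials]
{Shrinking targets for $C^1$ weakly conformal IFS with overlaps:
a short proof via Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Daviaud's formula for the Hausdorff dimension of
shrinking target sets of $C^1$ weakly conformal IFS's with overlaps. The lower
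bound comes from Frostman's lemma, dominated convergence and Baire's theorem.
It needs no Cantor set construction, no covering theorem and no ergodic theory.
Daviaud's statement also contains a claim about base points outside the
attractor. We show that this claim is false as stated, and we determine when
its conclusion holds.
\end{abstract}

\maketitle

\section{Introduction}

A shrinking target problem asks for the size of the set of points that belong
to infinitely many balls of a dynamically defined sequence. The dimension
theory of these sets goes back to Hill and Velani \cite{HV}, and a recent
account is given in \cite{HHL}. Upper bounds are usually read off the obvious
cover. Lower bounds often come from a mass transference principle in the spirit
of Beresnevich and Velani \cite{BV}: if the balls $B(x_n,r_n)$ cover enough
points infinitely often, then the smaller balls $B(x_n,r_n^\delta)$ still have
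a large limsup set.

Consider a $C^1$ weakly conformal iterated function system
$S=\{f_1,\dots,f_m\}$ with attractor $K$. For a word $w=w_1\cdots w_n$ in the
alphabet $\Lambda=\{1,\dots,m\}$, put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$,
and let
\begin{equation}\label{defW}
W(x_0,\delta)=\limsup_{w\in\Lambda^*}B\big(f_w(x_0),|f_w(K)|^{\delta}\big)
\end{equation}
be the set of points lying in the ball indexed by $w$ for infinitely many
words $w$. Daviaud \cite{D} proved that if $\dim_H(K)$ equals the conformality
dimension $\dim(S)$, then
\begin{equation}\label{formula}
\dim_H W(x_0,\delta)=\frac{\dim_H(K)}{\delta}
\qquad\text{for all }x_0\in K\text{ and }\delta\geq1 .
\end{equation}
Related results had been obtained under the open set condition in \cite{AB},
and for overlapping systems in \cite{Ba,D2}.

The proof in \cite{D} has three main parts. A measure of full support and
almost full dimension is built from the variational principle and the dimension
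theory of Feng and Hu \cite{FH}. Its essential Hausdorff content is then
estimated on open sets. Finally, the general ubiquity theorem of \cite{D2} is
applied.

In this article, these three parts are replaced by a single argument of about
one page (Lemma \ref{measures} and Theorem \ref{mtp}). If $W(x_0,\delta)$ were
$\mathcal H^t$-null, some Riesz potential $V$ of order $t$ would be infinite on
it. When $t<\dim_H(K)/\delta$, the mean of $V$ on a small target near a typical
point $y$ is close to $V(y)$. So one can move into a target at an arbitrarily
small cost in potential, and Baire's theorem yields a point of $W(x_0,\delta)$
at which $V$ is finite. Overlaps cause no difficulty, because the argument
looks at only one set $f_w(K)$ at a time. Apart from elementary analysis, the
only result we quote is Frostman's lemma.

Several ingredients have a history. Riesz energies were applied to limsup sets
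by Persson and Reeve \cite{PR}, and Persson \cite{P} proved a mass transference
principle by moving Lebesgue measure from the balls into the targets and
estimating energies. Other streamlined approaches, through Hausdorff content,
are due to Eriksson-Bique \cite{EB} and He \cite{He1,He2}. Placing a copy of
$K$ in each small ball is the idea behind Falconer's implicit theorems
\cite{F}, and it is also used in \cite{D}. Potentials that are infinite on a
given small set are classical, and our averaging step is reminiscent of the
theory of thin sets; see \cite{L}. We do not know of an earlier use of these
tools in the way described above.

One assertion in the main theorem of \cite{D} has to be corrected. It says that
$W(x_0,\delta)$ is empty whenever $x_0\notin K$ and $\delta>1$, and this fails
already for the middle-third Cantor set (Example \ref{counter}). Proposition
\ref{outside} takes its place. All our comments on \cite{D} refer to the
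version of July 2022.

\section{Definitions and main statements}

We first fix the notation. The space $\R^d$ carries the supremum norm. The
closed and open balls are $B(x,r)$ and $\mathring B(x,r)$, the diameter of a
set $E$ is $|E|$, and $\mathcal H^t$ is the $t$-dimensional Hausdorff measure.
For a linear map $L$, we write $\|L\|$ and $\mm(L)$ for the maximum and the
minimum of $\|Lx\|$ over $\|x\|=1$. The set of finite words, including the
empty one, is $\Lambda^*$. The length of a word $w$ is $|w|$, and $\omega|n$ is
the prefix of length $n$ of $\omega\in\Lambda^{\N}$. The letter $C$ denotes
positive constants, which may change from line to line.

\begin{definition}[\cite{FH}]
Let $U\subset\R^d$ be open and $m\geq2$. A \emph{$C^1$ IFS} on $U$ is a family
$S=\{f_1,\dots,f_m\}$ of $C^1$ diffeomorphisms $f_i:U\to f_i(U)\subset U$ that
are contractions, with a common Lipschitz constant $\lambda\in(0,1)$, and have
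an attractor $K\subset U$, that is, a non-empty compact set with
$K=\bigcup_i f_i(K)$. The system is \emph{weakly conformal} if
\[
\lim_{n\to\infty}\ \frac1n\ \max_{w\in\Lambda^n,\ z\in K}\
\log\frac{\|f_w'(z)\|}{\mm(f_w'(z))}=0 .
\]
\end{definition}

We abbreviate
\[
K_w=f_w(K)\qquad\text{and}\qquad r_w=|K_w| .
\]
For $\omega\in\Lambda^{\N}$, the sets $K_{\omega|n}$ decrease to a point
$\pi(\omega)$, and every point of $K$ is of this form.

\begin{definition}
Fix $z\in K$. The \emph{pressure} of $S$ is
\[
P(s)=\limsup_{n\to\infty}\frac1n\log\sum_{w\in\Lambda^n}\|f_w'(z)\|^s,
\qquad s\geq0 .
\]
Since $b^{|w|}\leq\|f_w'(z)\|\leq\lambda^{|w|}$ for some $b>0$, the function
$P$ is continuous and decreases strictly from $\log m$ to $-\infty$. Its zero
is the \emph{conformality dimension} $\dim(S)$.
\end{definition}

It is shown in \cite{D} that this upper limit is a limit and does not depend on
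$z$. We need neither fact. The theorem to be proved is the following.

\begin{theorem}[Daviaud \cite{D}]\label{main}
Let $S$ be a $C^1$ weakly conformal IFS on $U$ whose attractor $K$ is not a
single point, and let $W(x_0,\delta)$ be given by \eqref{defW}.
\begin{enumerate}
\item If $x_0\in U$ and $0<\delta<1$, then $W(x_0,\delta)=K$.
\item If $x_0\in K$ and $\delta\geq1$, then
\[
\frac{\dim_H(K)}{\delta}\leq\dim_H W(x_0,\delta)\leq\frac{\dim(S)}{\delta}.
\]
In particular, \eqref{formula} holds when $\dim_H(K)=\dim(S)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The conditions $\delta>0$ and $|K|>0$ are implicit in \cite{D}, and item (1) is
false without them. If $\delta\leq0$, the set $W(x_0,\delta)$ contains a
neighbourhood of $K$. If $K$ is a point and $\delta>0$, it equals $K$ for
$x_0\in K$ and is empty otherwise; in that case $\dim_H(K)=0<\dim(S)$, so
\eqref{formula} is not concerned. From now on, $|K|>0$.
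\end{remark}

The remaining assertion of \cite[Theorem 2.4]{D} is that
$W(x_0,\delta)=\emptyset$ for $x_0\notin K$ and $\delta>1$. Here is a
counterexample.

\begin{example}\label{counter}
Take $f_1(x)=x/3$ and $f_2(x)=(x+2)/3$ on $U=\R$, and $x_0=3\notin K$. Since
$f_1(3)=1$ and $f_2(1)=1$, we have $f_w(x_0)=1$ for each of the words
$w=2\cdots21$. Hence $1\in W(x_0,\delta)$ for every $\delta$.
\end{example}

The argument in \cite{D} assumes that an infinite set of words contains
infinitely many prefixes of a single sequence, which the words $2\cdots21$ do
not. What that argument does establish is item (1) below. Items (2) and (3)
say when the original conclusion is true.

\begin{proposition}\label{outside}
Let $S$ be as in Theorem \ref{main} and let $x_0\in U\setminus K$.
\begin{enumerate}
\item For all $\delta>1$ and $\omega\in\Lambda^{\N}$, the set
$\limsup_{n}B(f_{\omega|n}(x_0),r_{\omega|n}^{\delta})$ is empty.
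\item The set $W(x_0,\delta)$ is empty for all $\delta>1$ if and only if, for
every $\gamma>1$,
\begin{equation}\label{far}
\dist(f_w(x_0),K)\geq r_w^{\gamma}\quad\text{for all but finitely many words }w.
\end{equation}
\item If $K_1,\dots,K_m$ are pairwise disjoint, the condition in (2) holds if
and only if no point $f_w(x_0)$ belongs to $K$.
\end{enumerate}
\end{proposition}

Section \ref{sec-mtp} contains the mass transference principle. Theorem
\ref{main} is deduced from it in Section \ref{sec-main}, and Proposition
\ref{outside} is proved in Section \ref{sec-out}.

\section{Mass transference principle and Riesz potentials}\label{sec-mtp}

\subsection{Geometric properties of $C^1$ weakly conformal IFS}

Fix $x_0\in U$ and let $X=K\cup\{f_w(x_0):w\in\Lambda^*\}$. Since
$\dist(f_w(x_0),K)\to0$ as $|w|\to\infty$, the set $X$ is a compact subset of
$U$. It satisfies $f_i(X)\subset X$ and
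\begin{equation}\label{contract}
0<r_w\leq|f_w(X)|\leq\lambda^{|w|}|X|\qquad\text{for all }w\in\Lambda^* .
\end{equation}
Each $f_w$, being a $C^1$ diffeomorphism, is bi-Lipschitz on $X$. For distinct
$x,y\in X$, set
\[
q_w(x,y)=\frac{\|f_w(x)-f_w(y)\|}{\|x-y\|}.
\]
Weak conformality is used only through the next estimate. It is a variant of
\cite[Lemma 5.4]{FH}, and we include a proof.

\begin{lemma}\label{distortion}
For every $\varepsilon>0$ there is $C$ such that, for all $w\in\Lambda^*$, all
distinct $x,y\in X$ and all $z\in K$, both $q_w(x,y)$ and $\|f_w'(z)\|$ lie
between $C^{-1}r_w^{1+\varepsilon}$ and $Cr_w^{1-\varepsilon}$.
\end{lemma}

\begin{proof}
Define $\eta>0$ by $e^{4\eta}=\lambda^{-\varepsilon}$. By weak conformality,
there is $p\geq1$ such that $\mm(f_u'(z))\geq e^{-\eta p}\|f_u'(z)\|$ for all
$u\in\Lambda^p$ and $z\in K$. These finitely many maps $f_u$ are $C^1$ with
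invertible derivative, and $K$ is compact. So there is $\tau>0$ such that
\begin{equation}\label{block}
e^{-2\eta p}\|f_u'(z)\|\leq q_u(x,y)\leq e^{2\eta p}\|f_u'(z)\|
\end{equation}
for $u\in\Lambda^p$, $z\in K$ and distinct $x,y\in X\cap B(z,\tau)$. Choose $N$
with $\lambda^N|X|\leq\tau$.

Write $w=u_1\cdots u_kv$ with $u_j\in\Lambda^p$ and $|v|<N+p$, where
$|v|\geq N$ unless $k=0$. Let $x_j,y_j,z_j$ be the images of $x,y,z$ under
$f_{u_{j+1}\cdots u_kv}$. Then $z_j\in K$, and $x_j,y_j\in B(z_j,\tau)$ by
\eqref{contract}. Moreover,
\[
q_w(x,y)=q_v(x,y)\prod_{j=1}^kq_{u_j}(x_j,y_j),\qquad
f_w'(z)=f_{u_1}'(z_1)\cdots f_{u_k}'(z_k)\,f_v'(z).
\]
Put $\Pi=\prod_j\|f_{u_j}'(z_j)\|$, which does not depend on $x$ and $y$. There
are finitely many possible words $v$, so \eqref{block} and the choice of $p$
show that $q_w(x,y)$ and $\|f_w'(z)\|$ both lie in
\[
\big[\,C^{-1}e^{-2\eta|w|}\,\Pi,\ Ce^{2\eta|w|}\,\Pi\,\big].
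\]
So does $r_w/|K|$, which is between the infimum and the supremum of $q_w$ over
pairs of distinct points of $K$. Any two numbers in this interval have ratio at
most $C^2\lambda^{-\varepsilon|w|}$, and
$\lambda^{-\varepsilon|w|}\leq|X|^{\varepsilon}r_w^{-\varepsilon}$ by
\eqref{contract}.
\end{proof}

\subsection{Measures on small balls}

We use Frostman's lemma \cite[Theorem 8.8]{M} in the following form. If
$K\subset\R^d$ is compact and $0<\sigma<\dim_H(K)$, then there are a Borel
probability measure $\mu$ on $K$ and a constant $C$ such that
$\mu(B(z,r))\leq Cr^{\sigma}$ for all $z\in\R^d$ and $r>0$.

\begin{lemma}\label{measures}
Let $0<s<\dim_H(K)$ and $\theta>1$. There is $C$ such that, for all $x\in K$
and $0<\rho\leq|K|$, the set $K\cap\mathring B(x,\rho)$ carries a probability
measure $\nu$ with
\[
\int\frac{d\nu(y)}{\|y-z\|^{a}}\leq C\rho^{-\theta a}
\qquad\text{for all }z\in\R^d\text{ and }0<a\leq s .
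\]
\end{lemma}

\begin{proof}
Take $\mu$ from Frostman's lemma with $s<\sigma<\dim_H(K)$. Write
$x=\pi(\omega)$ and let $w$ be the shortest prefix of $\omega$ with $r_w<\rho$.
Then $K_w\subset\mathring B(x,\rho)$, and $w=vi$ with $i\in\Lambda$ and
$r_v\geq\rho$. Apply Lemma \ref{distortion} to $v$, with
$\varepsilon=\theta-1$. As $f_i$ is bi-Lipschitz on $K$, we get
\[
\|f_w(y)-f_w(y')\|\geq C^{-1}\rho^{\theta}\|y-y'\|\qquad(y,y'\in K).
\]
Put $\nu=\mu\circ f_w^{-1}$ and $\ell=\rho^\theta$. The preimage in $K$ of
$B(z,r)$ under $f_w$ has diameter at most $Cr/\ell$, so
$\nu(B(z,r))\leq C(r/\ell)^{\sigma}$. Since $a\leq s<\sigma$,
\[
\int\frac{d\nu(y)}{\|y-z\|^{a}}
\leq\ell^{-a}+\sum_{k\geq0}(2^{-k-1}\ell)^{-a}\,\nu\big(B(z,2^{-k}\ell)\big)
\leq C\ell^{-a}.\qedhere
\]
\end{proof}

\subsection{The transference principle}

\begin{theorem}\label{mtp}
Let $K$ be the attractor of a $C^1$ weakly conformal IFS. Let $x_n\in K$ and
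$r_n>0$ satisfy $r_n\to0$ and $K\subset\limsup_nB(x_n,r_n)$. Then, for every
$\delta\geq1$,
\[
\dim_H\Big(\limsup_{n\to\infty}B(x_n,r_n^{\delta})\Big)\geq\frac{\dim_H(K)}{\delta}.
\]
\end{theorem}

\begin{proof}
We may assume that $\dim_H(K)>0$ and that $r_n\leq\min(1,|K|)$ for all $n$. Put
\[
T_n=K\cap\mathring B(x_n,r_n^\delta),\qquad W=\limsup_{n\to\infty}T_n ,
\]
and fix $s,t$ with $0<\delta t<s<\dim_H(K)$. It suffices to show that
$\mathcal H^t(W)>0$. Lemma \ref{measures}, with $\rho=r_n^\delta$ and
$\theta=s/(\delta t)$, gives probability measures $\nu_n$ on $T_n$ such that
\begin{equation}\label{pot}
\sup_{z}\int\frac{d\nu_n(y)}{\|y-z\|^{s}}<\infty
\qquad\text{and}\qquad
I_n(z):=\int\frac{d\nu_n(y)}{\|y-z\|^{t}}\leq Cr_n^{-s},
\end{equation}
where $C$ does not depend on $n$ or on $z\in\R^d$.

Suppose that $\mathcal H^t(W)=0$. Then there are balls $B(z_j,\rho_j)$, with
$\rho_j>0$ and $\sum_j\rho_j^t<\infty$, that cover each point of $W$ infinitely
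often. For $a\in\{s,t\}$, define
\[
V_a(y)=\sum_j\frac{\rho_j^{t}}{\|y-z_j\|^{a}}\in[0,\infty].
\]
Each ball containing $y$ contributes at least $1$ to $V_t(y)$, so $V_t=\infty$
on $W$.

By \eqref{pot} and Tonelli's theorem, $V_s$ and $V_t$ are finite
$\nu_n$-almost everywhere for each $n$. We can therefore fix $M<\infty$ such
that
\[
A=\{y\in K:\ V_s(y)<\infty\ \text{ and }\ V_t(y)<M\}
\]
is not empty. The function $V_t$ is lower semicontinuous, so $V_t\leq M$ on
$\overline A$. Consequently
\begin{equation}\label{disjoint}
W\cap\overline A=\emptyset .
\end{equation}

We claim that every $y_0\in A$ is a limit of points of $A\cap T_n$ along some
sequence $n\to\infty$. Let $n$ tend to infinity through the indices for which
$y_0\in B(x_n,r_n)$, so that $T_n\subset B(y_0,2r_n)$. For $z\neq y_0$, it
follows that $I_n(z)\to\|y_0-z\|^{-t}$. Moreover,
\[
I_n(z)\leq
\begin{cases}
2^t\,\|y_0-z\|^{-t}&\text{if }\|y_0-z\|\geq4r_n,\\
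4^sC\,\|y_0-z\|^{-s}&\text{if }\|y_0-z\|<4r_n .
\end{cases}
\]
The first bound holds because $\|y-z\|\geq\frac12\|y_0-z\|$ for $y\in T_n$, and
the second is \eqref{pot}. Since $V_t(y_0)$ and $V_s(y_0)$ are finite, no $z_j$
equals $y_0$, and dominated convergence gives
\[
\int V_t\,d\nu_n=\sum_j\rho_j^t\,I_n(z_j)\longrightarrow V_t(y_0)<M .
\]
Thus, for large $n$ in our sequence, $V_t<M$ on a set of positive
$\nu_n$-measure. As $V_s<\infty$ holds $\nu_n$-almost everywhere, the set
$A\cap T_n$ is not empty. It is contained in $B(y_0,2r_n)$, which proves the
claim.

By the claim, for every $N$ the relatively open set
$\overline A\cap\bigcup_{n\geq N}T_n$ is dense in the non-empty compact set
$\overline A$. Baire's theorem gives $W\cap\overline A\neq\emptyset$,
contradicting \eqref{disjoint}.
\end{proof}

\begin{remark}
The same proof gives the dimension bound in the ubiquity theorem of \cite{D}.
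Let $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$ be a probability measure on $K$, with
all $p_i>0$, and assume only that $E=\limsup_nB(x_n,r_n)$ has full
$\mu$-measure. For $s<\sigma<\underline{\dim}_H(\mu)$, a normalised restriction
of $\mu$ can serve as the Frostman measure in Lemma \ref{measures}. Then
$\nu_n\ll\mu$, so $\nu_n(E)=1$ and $A$ may be replaced by $A\cap E$. The
resulting lower bound is $\underline{\dim}_H(\mu)/\delta$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec-main}

The first two steps below are routine, and the first is as in \cite{D}. For
$x_0\in U$ and $\delta>0$, the radii $r_w^\delta$ and the distances
$\dist(f_w(x_0),K)$ tend to $0$ as $|w|\to\infty$. Hence
\begin{equation}\label{inK}
W(x_0,\delta)\subset K .
\end{equation}

\subsection{The case $0<\delta<1$}
Choose $0<\varepsilon<1-\delta$. By Lemma \ref{distortion}, for all $y\in K$
and all sufficiently long words $w$,
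\[
\|f_w(y)-f_w(x_0)\|\leq C|X|\,r_w^{1-\varepsilon}\leq r_w^{\delta},
\]
that is, $K_w\subset B(f_w(x_0),r_w^\delta)$. For every $n$, the sets $K_w$
with $w\in\Lambda^n$ cover $K$. So $K\subset W(x_0,\delta)$, and item (1)
follows from \eqref{inK}.

\subsection{The upper bound}
Let $s>\dim(S)$ and $\varepsilon>0$. Since $P(s)<0$, Lemma \ref{distortion}
gives
\[
\sum_{w\in\Lambda^*}\big(r_w^\delta\big)^{s(1+\varepsilon)/\delta}
\leq C\sum_{w\in\Lambda^*}\|f_w'(z)\|^s<\infty .
\]
For every $N$, the balls $B(f_w(x_0),r_w^\delta)$ with $|w|\geq N$ cover
$W(x_0,\delta)$. Therefore $\dim_HW(x_0,\delta)\leq s(1+\varepsilon)/\delta$.
Now let $\varepsilon\to0$ and $s\to\dim(S)$.

\subsection{The lower bound}
If $x_0\in K$, then $f_w(x_0)\in K_w$, so $K_w\subset B(f_w(x_0),r_w)$. These
balls are thus centred on $K$, their radii tend to $0$, and they cover each
point of $K$ infinitely often. Theorem \ref{mtp} gives
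$\dim_HW(x_0,\delta)\geq\dim_H(K)/\delta$ for all $\delta\geq1$. This completes
the proof of Theorem \ref{main}. \qed

\section{Proof of Proposition \ref{outside}}\label{sec-out}

\noindent(1) The centres converge to $\pi(\omega)$ and the radii to $0$, so
only $\pi(\omega)$ can lie in the limsup set. For each $n$ we have
$\pi(\omega)=f_{\omega|n}(y_n)$ with $y_n\in K$. Lemma \ref{distortion}, with
$0<\varepsilon<\delta-1$, shows that for large $n$
\[
\|f_{\omega|n}(x_0)-\pi(\omega)\|
\geq C^{-1}r_{\omega|n}^{1+\varepsilon}\dist(x_0,K)>r_{\omega|n}^{\delta}.
\]

\medskip
\noindent(2) If \eqref{far} holds and $\delta>\gamma$, only finitely many of
the balls $B(f_w(x_0),r_w^\delta)$ meet $K$. Then $W(x_0,\delta)=\emptyset$ by
\eqref{inK}.

Conversely, suppose that \eqref{far} fails for some $\gamma>1$, and let
$1<\delta<\gamma$. Fix $v\in\Lambda^*$. Since $f_v$ is bi-Lipschitz on $X$,
there is a constant $C_v$ such that, for infinitely many $w$,
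\[
\dist(f_{vw}(x_0),K_v)\leq C_v\,r_{vw}^{\gamma}<r_{vw}^{\delta}.
\]
So, for every $N$, the open set
$\bigcup_{|w|\geq N}\mathring B(f_w(x_0),r_w^\delta)$ meets every $K_v$, and
its intersection with $K$ is dense in $K$. By Baire's theorem,
$W(x_0,\delta)\neq\emptyset$.

\medskip
\noindent(3) If $f_u(x_0)\in K$, then $f_{wu}(x_0)\in K$ for all $w$, and
\eqref{far} fails.

Assume instead that no $f_u(x_0)$ lies in $K$. Let
$\Delta=\min_{i\neq j}\dist(K_i,K_j)>0$, choose $N\geq1$ with
$\lambda^N|X|\leq\Delta/2$, and put
\[
c=\min\Big\{\Delta/2,\ \min_{|u|<N}\dist(f_u(x_0),K)\Big\}>0 .
\]
Given $w\in\Lambda^*$ and $y\in K$, let $v$ be the longest prefix of $w$ with
$y\in K_v$. Write $w=vu$ and $y=f_v(y')$ with $y'\in K$. Then
$\|f_u(x_0)-y'\|\geq c$. This is clear if $|u|<N$. If $|u|\geq N$ and $i$ is
the first letter of $u$, then $y'\notin K_i$ by the maximality of $v$, so
$\dist(y',K_i)\geq\Delta$, whereas
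$\dist(f_u(x_0),K_i)\leq|f_u(X)|\leq\Delta/2$.

Applying Lemma \ref{distortion} to $v$, we obtain for every $\varepsilon>0$
\[
\|f_w(x_0)-y\|\geq C^{-1}c\,r_v^{1+\varepsilon}\geq C^{-1}c\,r_w^{1+\varepsilon},
\]
with $C$ independent of $w$ and $y$. Hence \eqref{far} holds for every
$\gamma>1$. \qed

\end{document}
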